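\documentclass{amsart}
\usepackage{amsfonts,latexsym,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tors}{\operatorname{tors}}

\begin{document}
\title{Eta invariants and universal anomaly cancellation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every anomaly of even degree $d\le 18$ on spin$^c$ manifolds, with a background field in an arbitrary space, is the anomaly of a twisted Dirac operator. The identity holds for both the differential form and the $\eta$-invariant. In higher degrees the possible obstructions lie exactly at the odd primes $p$ with $2p^2<d$. The same holds for real Dirac operators on spin manifolds in degrees $8k+4$. As an application, the Hopkins--Singer quadratic functional on spin$^c$ manifolds is given by an $\eta$-invariant in every dimension $4n-1$. For general integral Wu structures, we show that the Hopkins--Singer invariant is the index of a natural elliptic operator only in dimensions $4$ and $8$.
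\end{abstract}

\maketitle

\section{Introduction}

The cancellation of gravitational anomalies in type IIB supergravity rests on an identity found by Alvarez-Gaum\'e and Witten \cite{AGW}. On a $12$-dimensional Riemannian manifold $M$, the signature form is a combination of two Dirac index forms:
\begin{equation}\label{agw}
\big\{\widehat L(TM)\big\}^{(12)}=8\big\{\Ah(TM)\ch(T_{\C}M)-4\Ah(TM)\big\}^{(12)}.
\end{equation}
Using modular invariance, Liu \cite{Liu} extended \eqref{agw} to all dimensions $8k+4$. His formula explains Ochanine's theorem \cite{Och} that the signature of a closed spin manifold of such a dimension is divisible by $16$. Han and Zhang \cite{HZ} added a complex line bundle, and Han and Huang \cite{HH} obtained formulas with a line bundle in every even dimension. Formulas involving a class of degree four were studied in \cite{FH,HHLZ}.

Each of these results takes a characteristic number with an unexpected divisibility and writes it as the index of a twisted Dirac operator. It is natural to ask whether this is always possible. There is also a finer question. An anomaly consists of a form of degree $d$ together with an $\R/\Z$-valued invariant of $(d-1)$-manifolds, its global part. The form need not determine the global part, and a complete cancellation must match the latter with an $\eta$-invariant.

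A basic test case comes from Hopkins and Singer \cite{HS}. If $M^{4n}$ is closed and oriented and $\lambda$ is an integral lift of its middle Wu class, then
\begin{equation}\label{kappa}
\kappa(M,\lambda)=\frac{\langle\lambda^2,[M]\rangle-\sigma(M)}{8}
\end{equation}
is an integer. They refined $\kappa$ to a quadratic functional in dimension $4n-1$ and to line bundles for families. In dimension $4$, $\kappa$ is the index of the spin$^c$ Dirac operator. They pointed out the problem of understanding $\kappa$, and its dependence on $\lambda$, analytically in higher dimensions \cite[pp.~331--332]{HS}. For spin $8$-manifolds this had been done by Witten \cite{W} with exceptional gauge fields. Recently Han, Huang and Zhang \cite{HHZ} solved the numerical problem for closed spin$^c$ manifolds of every dimension $4n$. They write $\kappa$ as a Dirac index, twisted by a virtual bundle that is natural on complexes of dimension at most $4n$. Their theorems do not treat the functional in dimension $4n-1$, or manifolds without a spin$^c$ structure.

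The first purpose of this article is to answer the general question, with natural bundles understood in the same sense (Theorem \ref{main}). We allow a background map to any space $X$ with finite skeleta. We show that every anomaly of even degree $d\le18$ on spin$^c$ manifolds is a Dirac anomaly, including its global part. In general, the group of anomalies modulo Dirac anomalies is finite. A prime $p$ divides its order for some $X$ if and only if
\[
p\ \text{is odd}\qquad\text{and}\qquad 2p^2<d .
\]
The same statement holds for spin manifolds and real bundles when $d=8k+4$. In that series, the dimension $12$ of \eqref{agw} is therefore the last one in which every anomaly cancels.

The second purpose is to treat the two cases of the Hopkins--Singer problem just mentioned. On spin$^c$ manifolds, their functional is given by an $\eta$-invariant in every dimension $4n-1$ (Theorem \ref{hs}). For general oriented manifolds with integral Wu structure, $\kappa$ is the index of a natural elliptic operator if and only if the dimension is $4$ or $8$ (Theorem \ref{wu}). In dimension $8$ the operator is quaternionic and needs no spin$^c$ structure. From dimension $12$ on, no natural operator even has the right dependence on $\lambda$.

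When $X$ is a point, the integer-valued part of Theorem \ref{main} follows from the Hattori--Stong theorem (cf.\ \cite{St}). The detection of torsion bordism classes by $\eta$-invariants was developed by Bahri and Gilkey \cite{BG} and by Bunke \cite{Bu}. The gap between bordism and connective $K$-theory of a general space was studied by Conner and Smith \cite{CS} and by Johnson and Wilson \cite{JW}. Our proofs use the classical splittings of bordism spectra in place of modular invariance. They establish the existence of the twisting bundles, but do not give closed formulas for them.

\section{Anomalies and twisted Dirac operators}

In this section we fix the notation and collect the results that we quote. Two cases are treated together:
\[
\begin{array}{l|c|c|c|c|c|c}
 & G & d & \text{twisting bundles} & \bK & \bk & \varepsilon\\ \hline
\text{complex case} & \mathrm{Spin}^c & \text{even},\ \ge 2 & \text{complex} & K & ku & 1\\
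\text{real case} & \mathrm{Spin} & 8k+4 & \text{real} & KO & ko & 1/2
\end{array}
\]

\subsection{Natural bundles and anomalies}
Let $X$ be a CW complex with finite skeleta. Let $N$ be a compact smooth manifold with boundary which is homotopy equivalent to the $(d+1)$-skeleton of $BG\times X$. Represent the universal stable bundle on $N$ by a $G$-bundle $V$ of rank $2m>d+1$, and give it a connection.

On a complex of dimension at most $d$, a stable $G$-bundle and a map to $X$ determine a unique homotopy class of maps to $N$. Hence each element of $\bK^0(N)$ defines a virtual bundle on all such complexes, compatibly with pullback. We call it a \emph{natural bundle}.

A \emph{$j$-cycle} is a compact $j$-manifold $W$ with a smooth map $f:W\to N$ and an isomorphism $TW\oplus\R^{2m-j}\cong f^*V$. For $j\le d$, the bordism group of closed $j$-cycles is the finitely generated group $\Omega_j=\Omega^G_j(X)$. Integration identifies $H^j(N;\R)$ with $\Hom(\Omega_j,\R)$.

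\begin{definition}
An \emph{anomaly of degree $d$} is a pair $\alpha=(\omega,h)$. Here $\omega$ is a closed $d$-form on $N$, and $h$ is an $\R/\Z$-valued function on closed $(d-1)$-cycles, additive under disjoint union, such that
\[
h(\partial W)=\int_Wf^*\omega \mod \Z
\]
for every $d$-cycle $W$. We write $I^d(X)$ for the group of anomalies modulo those of the form $(d\beta,\ Y\mapsto\int_Yf^*\beta)$.
\end{definition}

This is the usual model of the Anderson dual of bordism (cf.\ \cite{HS,YY}). There is an exact sequence
\begin{equation}\label{uct}
0\longrightarrow\Hom(\tors\Omega_{d-1},\R/\Z)\longrightarrow I^d(X)\longrightarrow\Hom(\Omega_d,\Z)\longrightarrow0 .
\end{equation}
The map on the right integrates $\omega$ over closed cycles; we call the result the \emph{characteristic number} of $\alpha$. This map is onto, because a form with integral values prescribes $h$ on boundaries and $\R/\Z$ is divisible. Its kernel consists of the classes $(0,h)$, where $h\in\Hom(\Omega_{d-1},\R/\Z)$ is taken modulo $\Hom(\Omega_{d-1},\R)$. In particular $I^d(X)$ is finitely generated.

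A \emph{$\Z/r$-cycle} is a $d$-cycle $W$ whose boundary consists of $r$ copies of a cycle $Y$. Such cycles represent the elements of $\Omega^G_d(X;\Q/\Z)$, and the Bockstein map sends $[W]$ to $[Y]$ (cf.\ \cite{MS}). The formula
\begin{equation}\label{pair}
\langle\alpha,W\rangle=\frac1r\int_Wf^*\omega-h(Y)
\end{equation}
defines a pairing $I^d(X)\times\Omega^G_d(X;\Q/\Z)\to\Q/\Z$.

\subsection{Dirac anomalies}
Write $T=\Ah\,e^{c/2}$, where $c$ is the first Chern form of the determinant line bundle; in the real case $c=0$. Let $\xi$ be a virtual bundle on $N$ with a metric connection.

Choose a metric on a closed $(d-1)$-cycle $Y$, and give its determinant line bundle the connection pulled back from $N$. Let $\widetilde T$ be the Chern--Simons form with $d\widetilde T=f^*T(V)-T(TY)$. Let $\overline\eta=(\eta+\dim\ker)/2$ be the reduced $\eta$-invariant. Set
\begin{equation}\label{dirac}
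\begin{split}
\omega_\xi&=\varepsilon\,\big\{T(V)\ch(\xi)\big\}^{(d)},\\
h_\xi(Y)&=\varepsilon\Big(\overline\eta(D_Y\otimes f^*\xi)+\int_Y\widetilde T\wedge f^*\ch(\xi)\Big)\mod\Z .
\end{split}
\end{equation}
The Atiyah--Patodi--Singer theorem \cite{APS} shows that $h_\xi$ is independent of the metric and that $(\omega_\xi,h_\xi)$ is an anomaly. In the real case one uses that the index is even in dimension $8k+4$. We call such a pair a \emph{Dirac anomaly}.

The same theorem, applied to a cylinder, shows that a change of connection on $\xi$ changes this pair by $(d\beta,\int\beta)$. Here $\beta$ is the part of degree $d-1$ of $\varepsilon\,T(V)\wedge\widetilde{\ch}(\xi)$, and $\widetilde{\ch}(\xi)$ is the Chern--Simons form of the change. We thus obtain a homomorphism
\[
a:\bK^0(N)\longrightarrow I^d(X).
\]

Each bordism class $z$ has a fundamental class $[z]\in\bK_d(N;\Q/\Z)$. We use the mod $r$ index theorem of Freed and Melrose \cite{FM}, and in the real case its refinement by Zhang \cite{Zh}. They state that the analytic number \eqref{pair} is the topological index:
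\begin{equation}\label{fm}
\langle a(\xi),z\rangle=\langle\xi,[z]\rangle\ \in\ \bK_d(\mathrm{pt};\Q/\Z)=\Q/\Z .
\end{equation}

\subsection{Results needed from homotopy theory}
We need the following five facts.

\smallskip
(A) \emph{Anderson duality} \cite{An,HSt}. The Kronecker pairing gives an isomorphism
\[
\bK_d(N;\Q/\Z)\cong\Hom(\bK^0(N),\Q/\Z).
\]
For a finite spectrum $Z$, the pairing with values in $KO^4(\mathrm{pt})=\Z$ gives a surjection $KO^4(Z)\to\Hom(KO_0(Z),\Z)$.

\smallskip
(B) \emph{The splitting at $2$} \cite{ABP,St}. Localized at $2$, the spectrum $M\mathrm{Spin}$ is a wedge of connective covers of $KO$ and suspensions of $H\Z/2$. The spectrum $M\mathrm{Spin}^c$ is a wedge of suspensions of $ku$ and $H\Z/2$. The map $M\mathrm{Spin}\to ko$ is an isomorphism on $\pi_i$ for $i\le7$ and is onto for $i=8$.

\smallskip
(C) \emph{The splitting at odd primes} \cite{Ra,St}. Localized at an odd prime $p$, the spectrum $MG$ is a wedge of spectra $\Sigma^{2i}BP$ with $i\geq0$, and $i=0$ occurs.

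\smallskip
(D) \emph{The Todd map} \cite{JW,Ra}. Let $v_i$ be the Hazewinkel generators of $BP_*$, and write $ku_*=\Z[u]$. The Todd map $\rho:BP\to ku_{(p)}$ sends $v_1$ to a unit multiple of $u^{p-1}$ and kills $v_i$ for $i\ge2$. It identifies $BP\langle1\rangle$ with the Adams summand. Hence, for a connective spectrum $Z$, the kernel of $\rho$ on $BP_j(Z)$ consists of multiples of $v_2$ when $j\le2p^2$. The right unit of $BP_*BP$ satisfies $\eta_R(v_1)=v_1+pt_1$ and
\begin{equation}\label{right}
\eta_R(v_2)=v_2+v_1t_1^p+pt_2-\frac{(v_1+pt_1)^{p+1}-v_1^{p+1}}{p}.
\end{equation}

\smallskip
(E) \emph{The Conner--Floyd conjecture in rank two} \cite{RW}. For $p$ odd, the class of the torus in $\widetilde{BP}_2(B\Z/p\wedge B\Z/p)$ has annihilator ideal $(p,v_1)$.

\section{Cancellation formulas for arbitrary anomalies}

In \S\ref{s31} we determine when every anomaly is a Dirac anomaly. In \S\ref{s32} we apply the result to the signature and to the Hopkins--Singer functional.

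\subsection{The universal cancellation formula}\label{s31}
Let $C^d(X)$ be the cokernel of $a$.

\begin{theorem}\label{main}
In both the complex and the real case, the following hold.
\begin{enumerate}
\item The group $C^d(X)$ is finite. Every prime $p$ dividing its order is odd and satisfies $2p^2<d$.
\item An anomaly $(\omega,h)$ vanishes in $C^d(X)$ if and only if there is a virtual bundle $\xi$ with connection on $N$ such that
\begin{equation}\label{cancel}
\omega=\varepsilon\big\{\Ah(V)\,e^{c/2}\ch(\xi)\big\}^{(d)}\qquad\text{and}\qquad h=h_\xi .
\end{equation}
In particular, \eqref{cancel} can be solved for every anomaly when $d\le18$.
\item Let $p$ be an odd prime with $2p^2<d$. Then $p$ divides the order of $C^d(X)$ for
$X=B\Z/p\times B\Z/p\times (S^1)^{d-2p^2-1}$.
\end{enumerate}
\end{theorem}

The proof uses four lemmas. For a prime $p$, let $Z_X$ be the smash product of $X_+$ with the Moore spectrum of $\Z/p^\infty$. Consider the map induced by the unit of $\bk$,
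\[
\iota_p:\ \Omega^G_d(X;\Z/p^\infty)=\pi_d(MG\wedge Z_X)\longrightarrow\pi_d(\bk\wedge MG\wedge Z_X).
\]

\begin{lemma}\label{ker}
A class $z\in\Omega^G_d(X;\Z/p^\infty)$ pairs to zero with all Dirac anomalies if and only if $\iota_p(z)=0$.
\end{lemma}

\begin{proof}
By \eqref{fm} and (A), the first condition says that $[z]=0$ in $\bK_d(N;\Z/p^\infty)$.

The Thom isomorphism identifies the target of $\iota_p$ with $\bk_d(BG\times X;\Z/p^\infty)$. After the inversion of $BG$ that exchanges normal and tangent bundles, it takes $\iota_p(z)$ to the connective fundamental class of $z$. This group equals $\bk_d(N;\Z/p^\infty)$, because $BG\times X$ is obtained from $N$ by attaching cells of dimension at least $d+2$.

It remains to see that $\bk_d(N;\Z/p^\infty)\to\bK_d(N;\Z/p^\infty)$ is injective. With coefficients in $\Z/p^\infty$, the cofibre of $\bk\to\bK$ has homotopy only in negative degrees. Since $N$ has the homotopy type of a complex of dimension at most $d+1$, the homology of $N$ with coefficients in this cofibre vanishes in degree $d+1$. Injectivity follows from the long exact sequence.
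\end{proof}

\begin{lemma}\label{crit}
If $\iota_p$ is injective, then $C^d(X)=p\,C^d(X)$.
\end{lemma}

\begin{proof}
Let $A$ be the finite group of elements of $\Omega^G_d(X;\Z/p^\infty)$ killed by $p$. By Lemma \ref{ker}, Dirac anomalies separate the points of $A$. They therefore give all homomorphisms $A\to\Q/\Z$.

Given $\alpha\in I^d(X)$, we may thus subtract a Dirac anomaly and assume that $\alpha$ pairs to zero with all $\Z/p$-cycles. A closed cycle is a $\Z/p$-cycle with $Y$ empty. So the characteristic number of $\alpha$ is divisible by $p$. By \eqref{uct},
\[
\alpha=p\alpha'+(0,h)\qquad\text{with}\qquad h\in\Hom(\tors\Omega_{d-1},\R/\Z).
\]
Each element of order $p$ in $\Omega_{d-1}$ is the Bockstein of a $\Z/p$-cycle, so $h$ vanishes on it by \eqref{pair}. A character of a finite abelian group that vanishes on all elements of order $p$ is $p$ times another character. Hence $\alpha\in pI^d(X)$.
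\end{proof}

\begin{lemma}\label{inj}
The map $\iota_p$ is injective if $p=2$, and also if $p$ is odd and $d\le2p^2$.
\end{lemma}

\begin{proof}
Let $p=2$. Every summand in (B) is a $\bk$-module. So the unit $MG\to\bk\wedge MG$ has a left inverse after localization at $2$. This remains true after smashing with $Z_X$.

Now let $p$ be odd, and suppose that a class lies in the kernel of $\iota_p$. It then also vanishes in $ku\wedge MG\wedge Z_X$. Every map from $MG$ to a suspension of $ku_{(p)}$ extends over $ku\wedge MG$, and therefore annihilates the class. By (C), it suffices to prove the following claim:
\begin{quote}
if $j\le2p^2$ and $z\in BP_j(Z_X)$ satisfies $\rho(\theta z)=0$ for every stable operation $\theta$ of $BP$, then $z=0$.
\end{quote}

Take $\theta=1$ first. By (D), we have $z=v_2z'$ with $z'\in BP_i(Z_X)$ and $i=j-2p^2+2\le2$.

Next let $r_s$ be the Quillen operation dual to $t_1^s$, which lowers degrees by $2s(p-1)$. For $s>0$ we have $r_sz'=0$, because this class has negative degree. The Cartan formula and \eqref{right} give
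\[
r_pz=r_p(v_2)\,z'=\big(1-(p+1)p^{p-1}\big)\,v_1z'.
\]
The coefficient is a unit at $p$. Taking $\theta=r_p$, we conclude that
\begin{equation}\label{tor}
u^{p-1}\rho(z')=0\qquad\text{in } ku_*(X;\Z/p^\infty).
\end{equation}

Since $i\le2$, both $BP_i(Z_X)\to H_i(X;\Z/p^\infty)$ and the passage through $ku$ preserve the underlying homology class, and the first map is an isomorphism. Suppose that $z'\ne0$. Then some class in $H^i(X;\Z)$ pairs nontrivially with it. Under the corresponding map $X\to K(\Z,i)$, the image of $\rho(z')$ is therefore nonzero.

For $i=0,1,2$ the space $K(\Z,i)$ is a discrete set, a circle, or $\C P^\infty$. In each case its $ku$-homology is free over $\Z[u]$. So multiplication by $u$ is injective on $ku_*(K(\Z,i);\Z/p^\infty)$. This contradicts \eqref{tor}. Hence $z'=0$ and $z=0$.
\end{proof}

The last lemma removes the exact term. It is a special case of an observation of Simons and Sullivan \cite{SS}.

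\begin{lemma}\label{exact}
For every $(d-1)$-form $\beta$ on $N$, the pair $(d\beta,\int\beta)$ is a Dirac anomaly.
\end{lemma}

\begin{proof}
Every $(d-1)$-form on $N$ is a finite sum of forms $g_0\,dg_1\wedge\dots\wedge dg_{d-1}$. Such a form equals
\[
b_1\wedge db_2\wedge\dots\wedge db_{d/2},\qquad\text{where } b_i=g_{2i-2}\,dg_{2i-1}.
\]
It suffices to treat one such form $\beta$.

Let $L_i$ be the trivial line bundle with connection $d-2\pi\sqrt{-1}\,b_i$, and put $\xi=\prod_i(L_i-1)$. When $b_1$ is scaled to zero, the anomaly of $\xi$ becomes zero. The Chern--Simons form of this deformation is $\beta$ plus terms of higher degree. Thus $(\omega_\xi,h_\xi)=(d\beta,\int\beta)$ in the complex case.

In the real case, use the underlying real bundle of $\xi$. Its complexification is $\xi\oplus\overline\xi$. The two summands contribute equally because $d/2$ is even, and this cancels the factor $\varepsilon=1/2$.
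\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $C^d(X)$ is finitely generated. By Lemmas \ref{crit} and \ref{inj}, it is divisible by $2$ and by every odd prime $p$ with $d\le2p^2$. This proves (1). Part (2) then follows from Lemma \ref{exact}.

For (3), put $l=d-2p^2-1\ge1$ and $Z=B\Z/p\wedge B\Z/p\wedge S^l$. This is a stable retract of $X$. Let $t\in\widetilde{BP}_{l+2}(Z)$ be the suspension of the class in (E). The reduced homology of $Z$ is $p$-primary torsion, so the Bockstein map
\[
\widetilde{BP}_{*+1}(Z;\Z/p^\infty)\longrightarrow\widetilde{BP}_*(Z)
\]
is an isomorphism of $BP_*$-modules. Let $\tilde t$ correspond to $t$, and put $z=v_2\tilde t$. Then $z$ has degree $d$. By (E), it has order $p$ and its Bockstein $v_2t$ is nonzero.

In the ring $ku_*BP$ the left $v_2$ is zero. So \eqref{right} gives
\[
\eta_R(v_2)\equiv\eta_R(v_1)\,(t_1^p-v_1^{p-1}t_1)\pmod p .
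\]
Both $p$ and $v_1$ annihilate $\tilde t$. Hence the image of $z$ in $(ku\wedge BP)_d(Z;\Z/p^\infty)$ is zero. The same holds with $ko$ in place of $ku$, since complexification is split injective at odd primes.

By (C), we may regard $z$ as an element of $\Omega^G_d(X;\Z/p^\infty)$. It satisfies $\iota_p(z)=0$, and its Bockstein $y\in\tors\Omega_{d-1}$ is nonzero. By Lemma \ref{ker}, pairing with $z$ defines a homomorphism $C^d(X)\to\Z/p$. Choose a character $h$ with $h(y)\neq0$. By \eqref{pair}, the homomorphism is nonzero on $(0,h)$. This proves (3).
\end{proof}

Taking the real case of the theorem gives the following statement about the dimensions considered in \cite{AGW,Liu,HZ}.

\begin{corollary}
Let $d=8k+4$. Every anomaly of degree $d$ on spin manifolds has an odd multiple which is the Dirac anomaly of a natural real bundle. The anomalies themselves are of this form for all $X$ if and only if $d=4$ or $d=12$.
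\end{corollary}

Evaluating \eqref{cancel} on closed manifolds gives a Hattori--Stong theorem with coefficients in an arbitrary space.

\begin{corollary}
Let $d\le18$ be even. Every homomorphism $\Omega^{\mathrm{Spin}^c}_d(X)\to\Z$ is the index of the Dirac operator twisted by a natural bundle. Every homomorphism $\Omega^{\mathrm{Spin}}_{12}(X)\to\Z$ is half the index of the Dirac operator twisted by a natural real bundle.
\end{corollary}

\begin{remark}
The use of a skeleton is essential. For $j\ge3$, every virtual bundle on the whole space $K(\Z,j)$ restricts to a stably trivial one on finite subcomplexes \cite{AH}. The familiar $E_8$ construction likewise produces bundles only on a skeleton of $K(\Z,4)$. In particular, natural bundles need not come from representations of a structure group.
\end{remark}

\subsection{The signature and the Hopkins--Singer functional}\label{s32}
Let $d=4n$, with $n$ odd in the real case, and let $X=K(\Z,2n)$ with fundamental class $x$. The Wu class $v_{2n}$ has an integral lift $\mu$ on $B\mathrm{Spin}^c$ (see \cite{HS,HHZ}). In the real case $v_{2n}=0$, and we take $\mu=0$. Every integral lift of the Wu class of a $G$-manifold is a pullback of
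\[
\lambda=\mu+2x .
\]
The construction of \cite{HS}, applied to closed $(4n-1)$-manifolds with data pulled back from $N$, gives an anomaly with characteristic number $\kappa$. The next theorem applies to every such anomaly, so the choices made in that construction play no role.

\begin{theorem}\label{hs}
Let $(\omega,h)$ be an anomaly of degree $4n$ for $X=K(\Z,2n)$. Suppose that its characteristic number is a $\Z[1/2]$-linear combination of $\sigma$ and $\lambda^2$. Then it is a Dirac anomaly.

In particular, for every $n$ the Hopkins--Singer functional on spin$^c$ $(4n-1)$-manifolds has the form
\[
h(Y)=\overline\eta(D_Y\otimes f^*\xi)+\int_Y\widetilde T\wedge f^*\ch(\xi)\mod\Z
\]
for a virtual bundle $\xi$ with connection on $N$, independent of $Y$ and $\lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the group $C^{4n}(X)$ has odd order. It suffices to show that $\alpha=(\omega,h)$ is killed there by a power of $2$.

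We first realize a multiple of the characteristic number. Let $\Delta$ be the full complex spinor bundle of $V$, tensored with the inverse of the determinant line bundle. If $\pm y_i$ are the Chern roots of $V_\C$, then
\[
T(V)\ch(\Delta)=\prod_{i=1}^m\frac{y_i}{\tanh(y_i/2)} .
\]
So the Dirac index twisted by $\Delta$ is $2^{m-2n}\sigma$.

The space $K(\Z,4n)$ has a cell structure whose $(4n+1)$-skeleton is $S^{4n}$. Hence $\lambda^2\in H^{4n}(N;\Z)$ is pulled back from $S^{4n}$. The pullback of a generator of $\widetilde K(S^{4n})$ then has index $\lambda^2$.

In the real case, pass to the underlying real bundles. On a spin $4n$-manifold, a bundle and its conjugate have the same Dirac index, so the characteristic number is unchanged.

Thus, for some $e$ and some $\xi$, the class $2^e\alpha-a(\xi)$ has characteristic number zero. By \eqref{uct}, it lies in $\Hom(\tors\Omega_{4n-1},\R/\Z)$.

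It remains to check that $\Omega_{4n-1}$ is a $2$-group. The map $\Sigma^\infty K(\Z,2n)\to\Sigma^{2n}H\Z$ is $4n$-connected. Therefore
\[
\Omega^G_{4n-1}(K(\Z,2n))\cong\Omega^G_{4n-1}(\mathrm{pt})\oplus H_{2n-1}(BG;\Z).
\]
Both summands are finite $2$-groups, by (C). This completes the proof.
\end{proof}

On closed $4n$-manifolds, Theorem \ref{hs} gives back the existence of the index formula for $\kappa$ in \cite{HHZ}. By Ochanine's theorem and \eqref{uct}, there are also anomalies with characteristic number $\sigma/16$ in the real case. For these we obtain a global version of Liu's formula.

\begin{corollary}
On spin manifolds, every anomaly of degree $8k+4$ with characteristic number $\sigma/16$ and with $X$ a point is the Dirac anomaly of a natural real bundle.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{hs} applies with the terms involving $\lambda$ omitted.
\end{proof}

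\section{Cancellation formulas without a spin$^c$ structure}

Hopkins and Singer define $\kappa$ for all oriented manifolds with an integral Wu structure. In this section we find the dimensions in which it is an index in that generality.

Let $B_n$ be the homotopy pullback of
\[
BSO(4n)\xrightarrow{\ v_{2n}\ }K(\Z/2,2n)\longleftarrow K(\Z,2n).
\]
It carries an oriented bundle $V$ of rank $4n$ and an integral lift $\lambda$ of $v_{2n}(V)$. Its rational cohomology is the polynomial ring on $\lambda$, the Euler class of $V$, and $p_1(V),\dots,p_{2n-1}(V)$. Let $N$ now denote a finite $(4n+1)$-skeleton of $B_n$. Any bundle of rank $4n$ with such a lift, over a complex of dimension $4n$, is classified by a map to $N$.

A \emph{natural elliptic operator} is given by a symbol class on $V$ over $N$. It may be real, complex or quaternionic. By the Thom isomorphism for $V\otimes\C$, such a class is an element of
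\[
KO^0(N^{-V}),\qquad K^0(N^{-V})\qquad\text{or}\qquad KO^4(N^{-V}),
\]
respectively, where $N^{-V}$ is the Thom spectrum of $-V$. By the index theorem \cite{AS}, its index on a closed manifold $M$ is the pullback along the Pontryagin--Thom map $S^0\to M^{-TM}\to N^{-V}$. Dimensions are counted over $\R$, $\C$ or $\mathbb H$, respectively.

Extension of scalars from $\R$ to $\C$ to $\mathbb H$ preserves the index. So quaternionic operators give the largest class of indices.

\begin{theorem}\label{wu}
Consider $\kappa$ on closed oriented $4n$-manifolds with integral Wu structure.
\begin{enumerate}
\item It is the index of a natural complex operator if and only if $n=1$.
\item It is the index of a natural quaternionic operator if and only if $n\le2$.
\end{enumerate}
In the excluded cases, there is not even a natural operator of the given type with
\begin{equation}\label{var}
\operatorname{ind}(M,\lambda)-\operatorname{ind}(M,\lambda')=\kappa(M,\lambda)-\kappa(M,\lambda')
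\end{equation}
for all $M$, $\lambda$ and $\lambda'$.
\end{theorem}

\begin{proof}
For $n=1$, an integral Wu structure is a spin$^c$ structure, and the Dirac operator has index $\kappa$. We treat the other cases in four steps.

\smallskip
\emph{Step 1: an integrality condition.}
Let $\tau$ be a natural operator. Write its Chern character as $U\cdot w$ in the complex case and as $2U\cdot w$ in the quaternionic case. Here $U$ is the Thom class of $-V$ and $w\in H^{*}(N;\Q)$. The index on $M$ is $\int_Mw$.

Let $P$ be any closed oriented $4n$-manifold with a map to $N$, and put $S=TP-V$. A spin structure on $S$ gives a class in $KO_0(N^{-V})$. Pairing it with a quaternionic $\tau$ yields
\begin{equation}\label{intH}
\int_P\Ah(S)\,w\in\Z .
\end{equation}
In the same way, for a complex $\tau$ and a spin$^c$ structure on $S$ with class $c$,
\begin{equation}\label{intC}
\int_P\Ah(S)\,e^{c/2}\,w\in\Z .
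\end{equation}

Assume that \eqref{var} holds. On $S^{2n}\times S^{2n}$, compare the lift $0$ with twice the sum of the two standard generators. The Pontryagin classes vanish and the square of the second lift is $8$. So the coefficient of $\lambda^2$ in $w$ is $1/8$.

\smallskip
\emph{Step 2: no operator exists for $n\ge3$.}
It suffices to consider quaternionic operators. Take
\[
P=(\C P^2)^{n-2}\times S^4\times S^4,
\]
with standard generators $h_1,\dots,h_{n-2},u_1,u_2$. Let $E$ be the quaternionic Hopf bundle on the first $S^4$, and put
\[
V=T(\C P^2)^{n-2}\oplus E\oplus\R^4 .
\]
The total Wu class of $V$ is $(1+u_1)\prod_i(1+h_i)$. Hence
\[
\lambda=h_1\cdots h_{n-2}\,(u_1+2u_2)
\]
is an integral lift of $v_{2n}(V)$, and $\int_P\lambda^2=4$. The bundle $S$ is stably $-E$. It is spin, and $\Ah(S)$ is $1$ plus a multiple of $u_1$.

We evaluate \eqref{intH}. Monomials of $w$ that do not contain $\lambda$ contribute nothing, since $u_2$ does not occur in them or in $\Ah(S)$. The Euler class of $V$ is zero, and its Pontryagin classes are even in $h_1$. So the monomials linear in $\lambda$ are odd in $h_1$, and they also contribute nothing; this is where $n\ge3$ is used. Only $\lambda^2/8$ remains. The integral is $1/2$, a contradiction.

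\smallskip
\emph{Step 3: no complex operator exists for $n=2$.}
Let $b\in\Q$ be the coefficient of $\lambda$ in the component of $w$ of degree $4$. Suppose that $V$ has zero rational Pontryagin and Euler classes on $P$, and that $v_4(V)=0$. Subtracting \eqref{intC} for $\lambda=0$ from \eqref{intC} for $\lambda=2x$ gives
\begin{equation}\label{test}
\int_P\Big(2b\,x\Big(\frac{c^2}{8}-\frac{p_1(S)}{24}\Big)+\frac{x^2}{2}\Big)\in\Z
\qquad\text{for all }x\in H^4(P;\Z).
\end{equation}

First take $P=\C P^4$, with $V$ trivial, $c=5h$ and $x=h^2$. Then \eqref{test} reads $35b/6+1/2\in\Z$. So $b$ is a $2$-adic unit.

Next take $P=S^2\times S^2\times\C P^2$, with generators $s_1,s_2,h$. Let $V$ be the sum of $\R^6$ and the Hopf bundle on the first sphere. Take $c=s_1+3h$ and $x=s_2h$. Then \eqref{test} reads $3b/2\in\Z$. So $b$ is not a $2$-adic unit, a contradiction.

\smallskip
\emph{Step 4: a quaternionic operator exists for $n=2$.}
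Put $Z=N^{-V}$. Its cells lie in dimensions $-8$ to $1$. The upper bound gives $ko_0(Z)=KO_0(Z)$. The lower bound and (B) then show that
\begin{equation}\label{onto}
M\mathrm{Spin}_0(Z)\longrightarrow KO_0(Z)
\end{equation}
is onto. The source is the bordism group of closed $8$-manifolds $P$ with a map to $N$ and a spin structure on $S=TP-V$.

For such a $P$, let $\lambda_S=p_1(S)/2$ be the spin characteristic class. We have $v_4(TP)=v_4(V)+w_4(S)$, and $\lambda_S$ reduces to $w_4(S)$. So $\lambda+\lambda_S$ is an integral lift of the Wu class of $P$. This gives a homomorphism
\[
F:M\mathrm{Spin}_0(Z)\to\Z,\qquad F(P)=\kappa(P,\lambda+\lambda_S).
\]

Let $L_i$ and $\Ah_i$ denote the Hirzebruch polynomials. They satisfy
\[
\lambda_S=-12\Ah_1(S),\qquad L_1(S)=-8\Ah_1(S),\qquad\lambda_S^2-L_2(S)=224\Ah_2(S).
\]
Substituting these identities and $L(TP)=L(V)L(S)$ into \eqref{kappa}, we obtain the cancellation formula
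\begin{equation}\label{eight}
F(P)=\int_P\Ah(S)\left(28+\frac{p_1(V)}{3}-3\lambda+\frac{\lambda^2-L_2(V)}{8}\right).
\end{equation}
The right side is the pairing of a fixed rational cohomology class of $Z$ with the Pontryagin character of the image of $P$ in $KO_0(Z)$. So $F$ vanishes on the kernel of \eqref{onto}. It descends to a homomorphism $KO_0(Z)\to\Z$.

By (A), this homomorphism is the pairing with a class $\tau\in KO^4(Z)$. For a manifold $M$ with integral Wu structure we have $V=TM$ and $S=0$. The index of $\tau$ is then $F(M)=\kappa(M,\lambda)$.
\end{proof}

\begin{remark}
When $V$ is trivial and $\lambda=2x$, twice the bracket in \eqref{eight} is $56-12x+x^2$. This is the Chern character of the $56$-dimensional quaternionic representation of $E_7$. Step 4 thus extends the description by exceptional gauge fields in dimension $8$ (cf.\ \cite{W}) to manifolds that are not spin. Step 2 shows that it has no analogue for general Wu structures in any higher dimension.
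\end{remark}

\begin{remark}
The bundle $V$ in Step 2 admits a spin$^c$ structure. Theorems \ref{hs} and \ref{wu} are nevertheless consistent, because the twisting bundle in Theorem \ref{hs} depends on a chosen spin$^c$ structure. Theorem \ref{wu} shows that this dependence cannot be removed when $n\ge2$.
\end{remark}

\end{document}
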